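\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bb}{{\boldsymbol\beta}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\gap}{gap}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{Relaxation of Optimal Control Problems\\ with Non-Commensurate Time Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
When several delayed values of a control enter a system non-additively, not every Young measure is a limit of ordinary controls. A concrete description of these limits has been available only for commensurate delays. We show that the dividing line is set by the rank $d$ of the delays over the rationals. For $d\le 2$, and so for any two delays, we give an explicit description involving a single equation between marginals. For $d\geq 3$, on any horizon at least as long as the longest delay, no finite description exists: even for a two-point control set, the limits cannot be obtained from finitely many auxiliary functions subject to pointwise convex constraints that link finitely many time shifts. For such delays we give a hierarchy of outer approximations whose error at level $r$ has exact order $1/r$. For $d=2$ we also obtain existence of relaxed minimizers and a nonsmooth Maximum Principle in which the integral Weierstrass condition takes an equivalent pointwise form.
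\end{abstract}

\section{Introduction}

We study the minimization of an endpoint cost $g(x(S),x(T))$ along the solutions of
\begin{equation}\label{dyn}
\dot x(t)=f\big(t,\{x(t-h_k)\}_{k=0}^N,\{u(t-h_k)\}_{k=0}^N\big)\quad\text{a.e. } t\in[S,T],
\end{equation}
where $0=h_0<h_1<\dots<h_N=:h$, $N\ge1$, and the control $u(.)$ takes values in a compact set $\Omega$. Without convexity there may be no minimizer, and the classical remedy is relaxation. Identify $u(.)$ with the Young measure
\[
\mu^u_t:=\delta_{(u(t-h_0),\dots,u(t-h_N))},\qquad t\in[S,T],
\]
on $\Omega^{N+1}$, and let $\cR$ be the weak$^*$ closure of the set of all $\mu^u$. Averaging the right side of (\ref{dyn}) against the members of $\cR$ produces precisely the uniform limits of ordinary state trajectories. The difficulty is to say what $\cR$ is. The entries of $\{u(t-h_k)\}$ are shifts of one function and cannot oscillate independently.

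Rosenblueth and Vinter \cite{RV} described $\cR$ concretely when the delays are consecutive multiples of one number. For general delays they conjectured that $\cR$ is given by an abstract model, which amounts to the closed convex hull of the $\mu^u$, and Warga and Zhu \cite{WZ} proved this. The abstract model refers back to all ordinary controls and does not supply constraints with which to write down a relaxed problem. Rosenblueth, Warga and Zhu \cite{RWZ} extended the concrete description to all commensurate delays. Stepanov \cite{St} showed that relaxation by direct convexification is confined to shifts satisfying a condition of commensurability type. To our knowledge, a concrete description has not been found for non-commensurate delays, even for two. The nonsmooth Maximum Principle of Boccia and Vinter \cite{BV}, which covers such delays, is proved without relaxation.

This paper determines when a concrete description exists. The answer is expressed in terms of the \emph{rank}
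\[
d:=\dim_{\mathbb Q}\big(\mathbb Qh_1+\dots+\mathbb Qh_N\big),
\]
which equals one exactly when the delays are commensurate. The contributions are the following.

{\it Rank Two:} We describe $\cR$ explicitly (Thm.~\ref{pos}). For two non-commensurate delays the result reads as follows. Let $X_s$ be the finite set of times in $[S-h,T]$ that are congruent to $s$ or to $s-h_2$ modulo $h_1$. Then $\mu\in\cR$ if and only if there is a measurable, $h_1$-periodic family of probability measures $\nu_s$ on $\Omega^{X_s}$ such that, almost everywhere, $\nu_s$ and $\nu_{s-h_2}$ have the same marginal on $X_s\cap X_{s-h_2}$ and $\mu_t$ is the marginal of $\nu_t$ on $(t,t-h_1,t-h_2)$.

{\it Rank Three and Higher:} Let $d\ge3$ and $T-S\ge h$, and let $\Omega$ be finite with at least two points. We prove that no finite convex model describes $\cR$ (Thm.~\ref{neg}). Such a model may use any finite number of auxiliary functions, any finite set of time shifts and arbitrary time-dependent convex constraints. Thus the search for a description of the kind found in \cite{RV,RWZ} succeeds in rank two and must fail beyond it. What remains is a hierarchy of models converging to $\cR$, and we find its exact rate of convergence.

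{\it The Weierstrass Condition:} For non-commensurate control delays, the integral Weierstrass condition of \cite{BV} is stronger than the usual pointwise one, but it is itself a maximization over a function space. We show that in rank two it is \emph{equivalent} to a finite-dimensional maximization at almost every time, once one further multiplier is introduced (Thm.~\ref{pmp}).

{\it Methods:} We stack the control values at times that are congruent modulo one period. This is the device of Warga and Guinn for commensurate delays (see the account in \cite{BV}). The remaining delays then act as rotations of a circle, with orbits that are copies of $\Z^{d-1}$. This links $\cR$ to the marginal problem for translation invariant random fields, for which we refer to Wang and Navascu\'es \cite{WN} and the references there. From that subject we borrow the Markov extension of marginals on $\Z$ and the approximation by large boxes. It is shown in \cite{WN} that, for large alphabets, the nearest-neighbour marginals on $\Z^2$ form a convex set that is not semialgebraic. That obstruction does not apply to our models, whose convex constraints are arbitrary.

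We use instead ideas from the theory of extended formulations: Yannakakis' factorization argument \cite{Ya}, the matrix used by Fiorini et al.\ \cite{FMPTW}, a counting lemma of Kaibel and Weltge \cite{KW}, and an embedding in planar grids in the spirit of Aboulker et al.\ \cite{AFHMS}. These concern finite systems of constraints, whereas a finite convex model imposes infinitely many coupled constraints along each orbit. The main new step is the reduction of that infinite system to one of polynomial size.

{\it Notation:} In expressions such as $\{u(t-h_k)\}$, the index $k$ runs from $0$ to $N$. The circle $\R/a\Z$, with Lebesgue measure of total mass $a$, is written $\T_a$. A \emph{box} is a product of finite intervals of integers, $e_i$ is the $i$th unit vector and $|P|$ is the cardinality of a finite set $P$. The symbols $\co$, $\partial$ and $N_C$ denote the convex hull, the limiting subdifferential and the limiting normal cone. Selectors are measurable.

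Let $E$ be a bounded interval or a circle and $X$ a compact metric space. Then $\mathcal Y(E;X)$ is the set of Young measures, that is, measurable families $(\mu_t)_{t\in E}$ of probability measures on $X$. It carries the weak$^*$ topology, generated by the maps
\[
\mu\mapsto\langle F,\mu\rangle:=\int_E\int_X F(t,x)\,\mu_t(dx)\,dt,\qquad F\in L^1(E;C(X)).
\]

\section{Description of the Relaxed Controls}\label{sec2}

Throughout the paper we assume:
\begin{itemize}
\item[(H1):] $\Omega\subset\R^m$ is compact, and $U(.):[S-h,T]\leadsto\Omega$ is a measurable multifunction with closed, non-empty values.
\end{itemize}
A \emph{control function} is a selector of $U(.)$ on $[S-h,T]$. A prescribed control history corresponds to singleton values on $[S-h,S)$. The set $\cR$ is the closure in $\mathcal Y([S,T];\Omega^{N+1})$ of the measures $\mu^u$ associated with control functions.

Choose rationally independent numbers $a>0,b_1,\dots,b_{d-1}$ such that every delay is an integer combination of them. Any basis of the group generated by the delays will do, after a change of sign if necessary. Put $b=(b_1,\dots,b_{d-1})$ and define $\sigma_k\in\Z^{d-1}$ by
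\[
h_k-\sigma_k\cdot b\in a\Z .
\]
Fix an integer $M$ with $Ma>T-S+h$. Let $I:=[S-h,S-h+Ma)$, and set $U(t)=\Omega$ for $t>T$. A time $t\in I$ is determined by its class $[t]\in\T_a$ and its layer $\iota(t):=\lfloor (t-S+h)/a\rfloor$. Define $V:=\Omega^M$, with coordinates $v[0],\dots,v[M-1]$, and
\[
V(s):=\{v\in V:\ v[\iota(t)]\in U(t)\text{ for all }t\in I\text{ with }[t]=s\},\qquad s\in\T_a .
\]
The formula $u(t)=v([t])[\iota(t)]$ matches the selectors $u(.)$ of $U(.)$ on $I$ with the selectors $v(.)$ of $V(.)$ on $\T_a$.

Call a box $\Lambda\subset\Z^{d-1}$ \emph{admissible} if it contains $\sigma_0=0,\sigma_1,\dots,\sigma_N$. For such a box put $\Lambda^i:=\{\sigma\in\Lambda:\sigma+e_i\in\Lambda\}$ and
\[
W(s):=\prod_{\sigma\in\Lambda}V(s-\sigma\cdot b),\qquad
\pi_t(w):=\{w_{\sigma_k}[\iota(t-h_k)]\}\quad (w\in V^\Lambda,\ t\in[S,T]).
\]
Let $\cN_\Lambda$ be the set of $\nu\in\mathcal Y(\T_a;V^\Lambda)$ such that, for a.e.\ $s$:
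\begin{itemize}
\item[(i):] $\nu_s(W(s))=1$;
\item[(ii):] for $i=1,\dots,d-1$, the law of $(w_{\sigma+e_i})_{\sigma\in\Lambda^i}$ under $\nu_s$ equals the law of $(w_\sigma)_{\sigma\in\Lambda^i}$ under $\nu_{s-b_i}$.
\end{itemize}
Finally, let $(\Pi\nu)_t$ be the image of $\nu_{[t]}$ under $\pi_t$, and put $\cR_\Lambda:=\Pi(\cN_\Lambda)$.

In other words, $\nu_s$ is a joint law for the control values on the finite \emph{block} of times
\begin{equation}\label{block}
X_s:=\{t\in I:\ [t]\in s-\Lambda\cdot b\}.
\end{equation}
Condition (ii) says that $\nu_s$ and $\nu_{s-b_i}$ agree on $X_s\cap X_{s-b_i}$, and $(\Pi\nu)_t$ is the marginal on $\{t-h_k\}$. A control function $u(.)$, extended measurably to $I$, induces an element $\nu^u\in\cN_\Lambda$, namely the Dirac measure at $(v(s-\sigma\cdot b))_{\sigma\in\Lambda}$. It satisfies $\Pi\nu^u=\mu^u$.

For integers $r\ge r_0:=\max\{1,|\sigma_1|_\infty,\dots,|\sigma_N|_\infty\}$, write $\cR_r$ for $\cR_\Lambda$ with $\Lambda=\{-r,\dots,r\}^{d-1}$. Define
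\[
\gap(r):=\sup_{|F|\le1}\Big(\min_{\mu\in\cR}\langle F,\mu\rangle-\min_{\mu\in\cR_r}\langle F,\mu\rangle\Big).
\]

\begin{thm}\label{pos}
Assume (H1).
\begin{itemize}
\item[(A):] If $d\le2$, then $\cR=\cR_\Lambda$ for every admissible box $\Lambda$, in particular for the smallest one.
\item[(B):] For every $d$, we have $\cR=\bigcap_{r\ge r_0}\cR_r$ and $\gap(r)\le 2Ma(d-1)r_0/r$.
\end{itemize}
\end{thm}

To state the converse we need a general notion of finite description. Let $\Omega$ be finite, so that a Young measure on $\Omega^{N+1}$ is a function with values in $\R^{|\Omega|^{N+1}}$. A \emph{finite convex model} consists of a bounded interval $J$, an integer $q\ge|\Omega|^{N+1}$, real numbers $\eta_0,\dots,\eta_l$ and convex sets $K(t)\subset(\R^q)^{l+1}$, $t\in J$. Its \emph{solutions} are the measurable functions $z:\R\to\R^q$ with
\begin{equation}\label{model}
\big(z(t-\eta_0),\dots,z(t-\eta_l)\big)\in K(t)\quad\text{a.e. }t\in J .
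\end{equation}
The \emph{output} of a solution is the restriction to $[S,T]$ of its first $|\Omega|^{N+1}$ components.

\begin{thm}\label{neg}
Suppose that $U(t)\equiv\Omega$ is a finite set with at least two points, that $T-S\ge h$ and that $d\ge3$.
\begin{itemize}
\item[(A):] If the outputs of a finite convex model include $\mu^u$ for every control function $u(.)$, then some output does not belong to $\cR$.
\item[(B):] There exists $\kappa_0>0$ such that $\gap(r)\ge\kappa_0/r$ for all $r\ge r_0$.
\end{itemize}
\end{thm}

These theorems are proved in Sections \ref{sec4} and \ref{sec5}.

{\bf Comments}
\begin{itemize}
\item[(a):] For finite $\Omega$, each $\cR_\Lambda$ is the set of outputs of a finite convex model. Take $z(t)=(\mu_t,\nu_{[t]})$ on a sufficiently long interval and the shifts $0,a,b_1,\dots,b_{d-1}$. Periodicity of $\nu$, conditions (i) and (ii), and $\mu=\Pi\nu$ are linear constraints on probability vectors. Hence, for $U(t)\equiv\Omega$ finite with $|\Omega|\ge2$ and for $T-S\ge h$,
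\begin{center}
\emph{$\cR$ is the set of outputs of a finite convex model if and only if $d\le2$.}
\end{center}
\item[(b):] The sets $K(t)$ need not be closed, bounded or measurable in $t$, and the shifts $\eta_j$ need not be related to the delays. All of the model's data may depend on the delays and the horizon. In particular, Thm.~\ref{neg} excludes every finite list of marginal conditions on finitely many shifted control values, and every finite system of linear or semidefinite difference inequalities.
\item[(c):] Thm.~\ref{neg} needs some lower bound on the horizon. If $T-S<\min_k(h_{k+1}-h_k)$, the intervals $[S,T]-h_k$ are disjoint and $\cR$ contains every Young measure. We do not classify the remaining horizons $T-S<h$ when $d\ge3$. Thm.~\ref{pos} holds for every horizon.
\end{itemize}

\section{Necessary Conditions for Delays of Rank Two}\label{sec3}

Consider the problem
\[
(P)\ \left\{
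\begin{array}{l}
\text{Minimize } g(x(S),x(T))\\
\text{over } x(.)\in W^{1,1}([S,T];\R^n)\text{ and control functions }u(.)\text{ such that}\\
\dot x(t)=f(t,\{x(t-h_k)\},\{u(t-h_k)\})\quad\text{a.e. }t\in[S,T],\\
(x(S),x(T))\in C .
\end{array}\right.
\]
A prescribed state history is incorporated in $f$, which therefore does not depend on $x_k$ when $t-h_k<S$. For definiteness we set $x(t)=x(S)$ for $t<S$. Integral costs can be included by adding a state variable. The hypotheses are:
\begin{itemize}
\item[(H2):] $g$ is locally Lipschitz continuous and $C\subset\R^{2n}$ is closed.
\item[(H3):] $f$ is measurable in $t$ and continuous in the other variables. For some $k_f(.)\in L^1$, the map $f(t,.,\mathbf u)$ is bounded by $k_f(t)$ and $k_f(t)$-Lipschitz, for all $\mathbf u\in\Omega^{N+1}$.
\end{itemize}

Let $d=2$ and fix an admissible box, which is now an interval $\Lambda=\{\sigma^-,\dots,\sigma^+\}$ with $\ell:=\sigma^+-\sigma^-\ge1$. For $w\in V^\Lambda$, let $w^-\in V^\ell$ be $w$ without its last entry and $w^+\in V^\ell$ be $w$ without its first entry. Write
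\[
f_\mu(t,\mathbf x):=\int f(t,\mathbf x,\mathbf u)\,\mu_t(d\mathbf u).
\]
The \emph{relaxed problem} $(R)$ is obtained from $(P)$ by replacing $u(.)$ with $\nu\in\cN_\Lambda$ and the dynamics with
\begin{equation}\label{reldyn}
\dot x(t)=f_{\Pi\nu}(t,\{x(t-h_k)\}).
\end{equation}
For either problem, an \emph{$L^\infty$ local minimizer} is a feasible process that is optimal among the feasible processes whose state trajectories lie in some uniform neighbourhood of its own.

\begin{thm}\label{pmp}
Assume (H1)--(H3) and $d=2$.

(A): The solutions of (\ref{reldyn}), as $\nu$ ranges over $\cN_\Lambda$, are exactly the uniform limits of solutions of (\ref{dyn}). If $(R)$ has a feasible process and the projection of $C$ on its first factor is bounded, then $(R)$ has a minimizer.

(B): Let $(\bar x(.),\bar\nu)$ be an $L^\infty$ local minimizer for $(R)$, or let $\bar\nu=\nu^{\bar u}$, where $(\bar x(.),\bar u(.))$ is an $L^\infty$ local minimizer for $(P)$. Put $\bar\mu=\Pi\bar\nu$. Then there exist $\lambda\ge0$, $p(.)\in W^{1,1}([S,T];\R^n)$, $\zeta_0(.),\dots,\zeta_N(.)\in L^1([S,T];\R^n)$ and $\psi\in L^1(\T_a;C(V^\ell))$ such that:
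\begin{itemize}
\item[(a):] (nontriviality) $(\lambda,p(.))\ne0$.
\item[(b):] (adjoint inclusion) For a.e.\ $t\in[S,T]$,
\[
\{\zeta_k(t)\}\in\co\partial_{\{x_k\}}\big(p(t)\cdot f_{\bar\mu}\big)(t,\{\bar x(t-h_k)\}),\qquad
-\dot p(t)=\sum_{k:\,t+h_k\le T}\zeta_k(t+h_k).
\]
\item[(c):] (pointwise Weierstrass condition) For a.e.\ $s\in\T_a$, the measure $\bar\nu_s$ is concentrated on the maximizers over $W(s)$ of
\[
\cH^\psi(s,w):=\cH(s,w)+\psi(s-b,w^+)-\psi(s,w^-),
\]
where
\[
\cH(s,w):=\sum_{t\in[S,T],\ [t]=s}H(t,\pi_t(w)),\qquad H(t,\mathbf u):=p(t)\cdot f(t,\{\bar x(t-h_k)\},\mathbf u).
\]
\item[(d):] (transversality) $(p(S),-p(T))\in\lambda\,\partial g(\bar x(S),\bar x(T))+N_C(\bar x(S),\bar x(T))$.
\end{itemize}
(C): For arbitrary $H\in L^1([S,T];C(\Omega^{N+1}))$ and $\bar\nu\in\cN_\Lambda$, condition (c) holds for some $\psi$ if and only if the integral Weierstrass condition holds:
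\begin{equation}\label{IW}
\int_S^T H(t,\{u(t-h_k)\})\,dt\le\langle H,\Pi\bar\nu\rangle\quad\text{for all control functions }u(.).
\end{equation}
\end{thm}

{\bf Comments}
\begin{itemize}
\item[(a):] For minimizers of $(P)$, conditions (a), (b), (d) and (\ref{IW}) are due to Boccia and Vinter \cite[Thm.~2.1]{BV}, and we use their theorem. The additions are the explicit relaxed problem and the pointwise form (c). By (C), no information is lost in passing to (c).
\item[(b):] The function $\psi$ is a Lagrange multiplier for the constraint (ii). It plays the role of a sub-action in ergodic optimization (see \cite{Je}).
\item[(c):] For $d\ge3$ one could try a fixed box with one multiplier for each $b_i$. The analogue of (C) would then force every continuous linear functional to have the same maximum over $\cR$ and over $\cR_r$. Under the hypotheses of Thm.~\ref{neg}, this fails for every $r$.
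\end{itemize}

\section{Proof of Theorem \ref{pos}}\label{sec4}

We use three classical results.
\begin{itemize}
\item[(F1):] \cite[Ch.~IV]{Wa} Let $X(.):E\leadsto X$ be measurable with closed, non-empty values. The Young measures with $\mu_t(X(t))=1$ a.e.\ form a compact, convex, metrizable set. The Dirac measures of selectors of $X(.)$ are dense in it.
\item[(F2):] (Rokhlin lemma \cite{Co,KaW}) Let $\Z^D$ act freely by measure preserving maps on a non-atomic standard probability space. For every box $\Lambda$ and every $\epsilon>0$, there is a measurable set whose translates by the elements of $\Lambda$ are disjoint and cover all but measure $\epsilon$ of the space.
\item[(F3):] (Gluing lemma \cite[Ch.~1]{Vi}) Let $X,Y,Z$ be compact metric spaces. Two finite measures on $X\times Y$ and $Y\times Z$ with the same marginal on $Y$ are marginals of one measure on $X\times Y\times Z$.
\end{itemize}

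{\bf Step 1:} {\it For every admissible box, $\cR_\Lambda$ is compact and convex and contains $\cR$.}

Condition (ii) is equivalent to the equations
\[
\int_{\T_a}\!\int F\big(s,(w_{\sigma+e_i})_{\sigma\in\Lambda^i}\big)\,d\nu_s\,ds=
\int_{\T_a}\!\int F\big(s+b_i,(w_{\sigma})_{\sigma\in\Lambda^i}\big)\,d\nu_s\,ds
\]
for all $i$ and all $F\in L^1(\T_a;C(V^{\Lambda^i}))$. By (F1), $\cN_\Lambda$ is therefore compact and convex. The map $\Pi$ is affine and continuous, because
\begin{equation}\label{stack}
\langle F,\Pi\nu\rangle=\int_{\T_a}\int\sum_{t\in[S,T],\ [t]=s}F(t,\pi_t(w))\,\nu_s(dw)\,ds .
\end{equation}
So $\cR_\Lambda$ is compact and convex. It contains every $\mu^u=\Pi\nu^u$, and hence contains $\cR$.

Let $\Lambda_{\min}$ be the smallest admissible box, and put $\Lambda^\circ:=\{\tau:\tau+\Lambda_{\min}\subset\Lambda\}$. This is a box with $0\in\Lambda^\circ\subset\Lambda$.

{\bf Step 2:} {\it For every $\mu\in\cR_\Lambda$ and $\epsilon>0$ there exists $\mu'\in\cR$ with}
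\begin{equation}\label{close}
\meas\{t:\mu'_t\ne\mu_t\}\le Ma\big(1-|\Lambda^\circ|/|\Lambda|\big)+\epsilon .
\end{equation}

Write $\mu=\Pi\nu$. For $\tau\in\Lambda^\circ$, consider the law of $(w_{\tau+\sigma})_{\sigma\in\Lambda_{\min}}$ under $\nu_{s+\tau\cdot b}$. By (ii), for a.e.\ $s$ this law is the same for neighbouring points $\tau$ and $\tau+e_i$ of $\Lambda^\circ$. It is therefore independent of $\tau$. Equivalently, for a.e.\ $s$ and all $\tau\in\Lambda^\circ$,
\begin{equation}\label{shift}
\text{law of }(w_{\tau+\sigma})_{\sigma\in\Lambda_{\min}}\text{ under }\nu_s
\;=\;\text{law of }(w_{\sigma})_{\sigma\in\Lambda_{\min}}\text{ under }\nu_{s-\tau\cdot b}.
\end{equation}

The rotations $s\mapsto s-\sigma\cdot b$ define a free action of $\Z^{d-1}$ on $\T_a$. By (F2) there is a measurable set $A$ whose translates $A-\sigma\cdot b$, $\sigma\in\Lambda$, are disjoint and cover all but measure $\epsilon/M$. (If $d=1$, take $A=\T_a$.) By (F1) there are selectors $w^j(.)$ of $W(.)$ whose Dirac measures converge to $\nu$. Define
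\[
v^j(s-\sigma\cdot b):=w^j_\sigma(s)\qquad(s\in A,\ \sigma\in\Lambda),
\]
and let $v^j(.)$ equal a fixed selector of $V(.)$ elsewhere. Then $v^j(.)$ is a selector of $V(.)$. Let $u^j(.)$ be the corresponding control function. Along a subsequence, $\mu^{u^j}$ converges to some $\mu'\in\cR$.

Call $t\in[S,T]$ \emph{good} if $[t]=s-\tau\cdot b$ with $s\in A$ and $\tau\in\Lambda^\circ$. The map $\pi_t$ involves only entries indexed by $\Lambda_{\min}$, and for good $t$ we have
\[
\{u^j(t-h_k)\}=\pi_t\big((w^j_{\tau+\sigma}(s))_{\sigma\in\Lambda_{\min}}\big).
\]
The good times split into finitely many measurable sets on which $\tau$, $\iota(t)$ and $\pi_t$ are constant. On each of them, $t\mapsto s$ is injective and measure preserving. We may therefore pass to the limit: for a.e.\ good $t$, the measure $\mu'_t$ is the law of $\pi_t((w_{\tau+\sigma})_{\sigma\in\Lambda_{\min}})$ under $\nu_s$. By (\ref{shift}), this is $\mu_t$. The other times have measure at most $M(a-|\Lambda^\circ|\meas A)$, which gives (\ref{close}).

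{\bf Step 3:} {\it If $d=2$, then $\cR_\Lambda\subset\cR_{\Lambda'}$, where $\Lambda=\{\sigma^-,\dots,\sigma^+\}$ and $\Lambda'=\Lambda\cup\{\sigma^++1\}$.}

Take $\nu\in\cN_\Lambda$. Regard $ds\,\nu_s$ as a measure in the variables $(s,w_{\sigma^-},\dots,w_{\sigma^+})$. Regard $ds\,\nu_{s-b}$ as a measure in the variables $(s,w_{\sigma^-+1},\dots,w_{\sigma^++1})$. By (ii), they have the same marginal in the shared variables. Glue them by (F3) and disintegrate with respect to $s$.

This gives $\nu'\in\mathcal Y(\T_a;V^{\Lambda'})$ such that, for a.e.\ $s$, the first $|\Lambda|$ entries have law $\nu_s$ and the last $|\Lambda|$ entries have law $\nu_{s-b}$. Condition (i) for $\nu'$ follows. So does (ii), since the last $|\Lambda|$ entries under $\nu'_s$ and the first $|\Lambda|$ entries under $\nu'_{s-b}$ both have law $\nu_{s-b}$. Finally, $\Pi\nu'=\Pi\nu$.

{\bf Step 4:} {\it Conclusion.}

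Young measures that differ from $\mu$ on sets of measure tending to zero converge to $\mu$, and $\cR$ is closed. If $d=1$, then $\Lambda^\circ=\Lambda$, and Step 2 gives $\cR_\Lambda\subset\cR$. If $d=2$, Step 3 allows us to apply Step 2 to a given $\mu\in\cR_\Lambda$ with arbitrarily long intervals in place of $\Lambda$. For these, $|\Lambda^\circ|/|\Lambda|\to1$, so $\mu\in\cR$. Together with Step 1, this proves (A).

For $\Lambda=\{-r,\dots,r\}^{d-1}$ we have
\[
|\Lambda^\circ|/|\Lambda|\ge\Big(1-\frac{2r_0}{2r+1}\Big)^{d-1}\ge1-\frac{(d-1)r_0}{r}.
\]
Both assertions of (B) now follow from Steps 1 and 2. \qed

\section{Proof of Theorem \ref{neg}}\label{sec5}

In this section $n$ and $m$ are free integer parameters. Since $d\ge3$, there are delays $c_1=h_{k_1}$ and $c_2=h_{k_2}$ such that $h_1,c_1,c_2$ are rationally independent. Put $c=(c_1,c_2)$ and $\T:=\T_{h_1}$. The rotations $s\mapsto s-\sigma\cdot c$ define a free action of $\Z^2$ on $\T$. We write $t\equiv s$ when the time $t$ has class $s\in\T$, and $t(s)$ for the representative of $s$ in $(T-h_1,T]$.

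Name two points of $\Omega$ by $0$ and $1$. Functions on $\{0,1\}^2$ are extended to $\Omega^2$ by treating all other points of $\Omega$ as $0$. An \emph{energy} on a box $P\subset\Z^2$ is a function
\[
\Phi(\xi)=\sum_{\sigma,i}\phi_{\sigma,i}(\xi_\sigma,\xi_{\sigma+e_i}),\qquad\xi\in\{0,1\}^P,
\]
together with its list of terms. The sum is over the pairs $(\sigma,i)$ with $\sigma,\sigma+e_i\in P$. Let $\|\phi\|$ be the largest absolute value taken by a term. For $s\in\T$ and a Young measure $\mu$, define
\begin{equation}\label{ell}
\ell_\Phi(s,\mu):=\sum_{\sigma,i}\int\phi_{\sigma,i}(u_0,u_{k_i})\,d\mu_{t(s-\sigma\cdot c)}
+4\|\phi\|\sum_{\sigma\in P}\ \sum_{\substack{t\in(S,T]\\ t\equiv s-\sigma\cdot c}}\mu_t\{u_0\ne u_1\}.
\end{equation}
If $u(.)$ is $h_1$-periodic with values in $\{0,1\}$, the second sum vanishes and
\begin{equation}\label{periodic}
\ell_\Phi(s,\mu^u)=\Phi\big((u(s-\sigma\cdot c))_{\sigma\in P}\big).
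\end{equation}

\begin{lem}\label{grid}
If $\mu\in\cR$, then $\ell_\Phi(s,\mu)\ge\min\Phi$ for a.e.\ $s\in\T$.
\end{lem}

\begin{proof}
First let $\mu=\mu^u$, and put $\xi_\sigma:=u(t(s-\sigma\cdot c))$. Call $\sigma\in P$ \emph{defective} if its inner sum in the second part of (\ref{ell}) is non-zero, and hence at least $1$. If $\sigma$ is not defective, then $u(.)$ equals $\xi_\sigma$ at all times in $(S-h_1,T]$ of class $s-\sigma\cdot c$.

The time $t(s-\sigma\cdot c)-c_i$ has class $s-(\sigma+e_i)\cdot c$, and it lies in $(S-h_1,T]$ because $T-S\ge h$. So the $(\sigma,i)$ term of (\ref{ell}) equals $\phi_{\sigma,i}(\xi_\sigma,\xi_{\sigma+e_i})$ unless $\sigma+e_i$ is defective. A defective point alters at most two terms, each by at most $2\|\phi\|$, and the second part of (\ref{ell}) compensates for this. Thus $\ell_\Phi(s,\mu^u)\ge\Phi(\xi)\ge\min\Phi$.

For measurable $E\subset\T$, the functional $\mu\mapsto\int_E\ell_\Phi(s,\mu)\,ds$ has the form $\langle F,\mu\rangle$ with $F$ bounded. It is therefore at least $\meas E\cdot\min\Phi$ on all of $\cR$. Since $E$ is arbitrary, the lemma follows.
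\end{proof}

The next two lemmas are finite-dimensional and are proved in the Appendix.

\begin{lem}\label{gadget}
There is an integer $C_0$ with the following property. For $n\ge1$, $L=C_0n^2$ and $P=\{1,\dots,L\}^2$, there exist energies $\Phi_\alpha\ge0$ on $P$ and points $\xi^\beta\in\{0,1\}^P$ such that
\[
\Phi_\alpha(\xi^\beta)=(1-\alpha\cdot\beta)^2\qquad\text{for all }\alpha,\beta\in\{0,1\}^n .
\]
\end{lem}

\begin{lem}\label{matrix}
Consider the matrix with entries $(1-\alpha\cdot\beta)^2$, where $\alpha\in\{0,1\}^n\setminus\{0\}$ and $\beta\in\{0,1\}^n$. If it is a sum of $N_0$ matrices, each with non-negative entries and of rank at most $k_0$, then
\[
N_0(1+6n^2N_0)^{k_0}\ge(3/2)^n-1 .
\]
\end{lem}

Steps 1--4 prove (A) by contradiction. Suppose that the outputs of some finite convex model include every $\mu^u$ and all belong to $\cR$.

{\bf Step 1:} {\it We place many copies of the grid $P$ in a finite piece of an orbit with small boundary.}

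Take a half-open interval $J'$, of length a multiple of $h_1$, containing $[S,T]$ and all the intervals $J-\eta_j$. For $s\in\T$, list the values $z(t)$ with $t\in J'$ and $t\equiv s$, in increasing order of $t$, as one vector $Z(s)\in\R^Q$. Then (\ref{model}) takes the form
\begin{equation}\label{model2}
\big(Z(s-\eta_j)\big)_{j=0}^l\in\mathbb K(s)\quad\text{a.e. }s\in\T,
\end{equation}
with convex sets $\mathbb K(s)$. If $\mu$ is the output of $Z$, then $\ell_\Phi(s,\mu)$ is a linear function of the vectors $Z(s-\sigma\cdot c)$, $\sigma\in P$. Its coefficients are piecewise constant in $s$.

Let $\Gamma$ be the subgroup of $\T$ generated by $c_1,c_2,\eta_0,\dots,\eta_l$. Fix an isomorphism $\Gamma\cong\Z^D\times\Gamma_0$ with $\Gamma_0$ finite. Let $|\gamma|$ be the sup norm of the $\Z^D$ component of $\gamma$, and put $B_R:=\{\gamma:|\gamma|\le R\}$. Thus $|B_R|=|\Gamma_0|(2R+1)^D$. Choose an integer $\kappa$ that bounds $|\gamma|$ on the listed generators. The numbers $Q,l,D,\kappa$ and $|\Gamma_0|$ do not depend on $n$.

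For large $n$, take $L,P,\Phi_\alpha,\xi^\beta$ from Lemma \ref{gadget} and put $R:=L^3$. Choose a maximal family $\gamma_1,\dots,\gamma_m\in B_{R-2\kappa L}$ for which the sets $\gamma_i-P\cdot c$ are disjoint. These sets lie in $B_R$. By maximality, the sets $\gamma_i+(P-P)\cdot c$ cover $B_{R-2\kappa L}$. So, for large $n$,
\[
m\ge\frac{|B_{R-2\kappa L}|}{4L^2}\ge\frac{L\,R^{D-1}}{4}.
\]
We work with vectors $y=(y_\gamma)_{\gamma\in B_{R+2\kappa}}$, where $y_\gamma\in\R^Q$. Write
\[
\tr y:=(y_\gamma)_{\gamma\in B_{R+2\kappa}\setminus B_R},\qquad
\rho_\gamma y:=(y_{\gamma-\eta_j})_{j=0}^l\quad(\gamma\in B_{R+\kappa}).
\]
The boundary trace $\tr y$ has $O(R^{D-1})$ real components. Hence, for all large $n$,
\begin{equation}\label{dim}
\tr y\ \text{ ranges over a space of dimension less than } m .
\end{equation}

Choose an arc $E\subset\T$ of positive length whose translates $E+\gamma$, $\gamma\in B_{R+2\kappa}$, are disjoint. Shrink it so that there are linear forms $\ell_{i,\alpha}$, independent of $s\in E$, with
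\[
\ell_{\Phi_\alpha}(s+\gamma_i,\mu)=\ell_{i,\alpha}\big((Z(s+\gamma))_\gamma\big)
\]
whenever $\mu$ is the output of $Z$.

For each string $\bb=(\beta^1,\dots,\beta^m)$ of elements of $\{0,1\}^n$, consider the $h_1$-periodic control that equals $\xi^{\beta^i}_\sigma$ on $E+\gamma_i-\sigma\cdot c$, for all $i$ and all $\sigma\in P$, and equals $0$ elsewhere. By assumption, its Young measure is the output of a solution $Z^\bb$, which we take to be Borel measurable. Put $y^\bb(s):=(Z^\bb(s+\gamma))_\gamma$. By (\ref{periodic}),
\begin{equation}\label{values}
\ell_{i,\alpha}(y^\bb(s))=(1-\alpha\cdot\beta^i)^2\quad\text{for a.e. }s\in E .
\end{equation}
Define the polyhedron
\[
\cQ(s):=\big\{y:\ \rho_\gamma y\in\co\{\rho_\gamma y^\bb(s)\}_\bb\ \text{ for all }\gamma\in B_{R+\kappa}\big\}.
\]
It contains every $y^\bb(s)$.

{\bf Step 2:} {\it For a.e.\ $s\in E$ and all $i$ and $\alpha$,}
\begin{equation}\label{valid}
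y\in\cQ(s)\ \text{ and }\ \tr y\in\co\{\tr y^\bb(s)\}_\bb\quad\Longrightarrow\quad\ell_{i,\alpha}(y)\ge0 .
\end{equation}

Fix $i$, $\alpha$ and a probability vector $\theta=(\theta_\bb)$. By convexity, $Z^\theta:=\sum\theta_\bb Z^\bb$ solves (\ref{model2}). Consider the Borel set of pairs $(s,y)$ with $s\in E$ and
\begin{equation}\label{bad}
y\in\cQ(s),\qquad\tr y=\sum_\bb\theta_\bb\tr y^\bb(s),\qquad\ell_{i,\alpha}(y)<0 .
\end{equation}
By the measurable projection and selection theorems, its projection $E'\subset E$ is Lebesgue measurable, and there is a measurable map $y(.)$ on $E'$ satisfying (\ref{bad}). Define $Z(s+\gamma):=y_\gamma(s)$ for $s\in E'$ and $\gamma\in B_{R+2\kappa}$, and $Z:=Z^\theta$ elsewhere. By the condition on the trace, $Z$ differs from $Z^\theta$ only on $E'+B_R$.

Consequently the left side of (\ref{model2}) changes only at points $s+\gamma$ with $s\in E'$ and $\gamma\in B_{R+\kappa}$. At such a point it equals $\rho_\gamma y(s)$, which is a convex combination of the vectors $\rho_\gamma y^\bb(s)$. For a.e.\ $s$, these all lie in $\mathbb K(s+\gamma)$. So $Z$ is a solution, and its output $\mu$ belongs to $\cR$. But $\ell_{\Phi_\alpha}(s+\gamma_i,\mu)<0$ for $s\in E'$. By Lemma \ref{grid}, $E'$ is a null set.

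Thus, for a.e.\ $s$, the system (\ref{bad}) has no solution $y$ for any rational $\theta$. Suppose that for such an $s$ it had a solution $y$ for some other $\theta$. For $\epsilon\in(0,1)$, choose a rational probability vector $\theta'\ge(1-\epsilon)\theta$ and put
\[
y':=(1-\epsilon)y+\sum_\bb\big(\theta'_\bb-(1-\epsilon)\theta_\bb\big)y^\bb(s).
\]
Then $y'\in\cQ(s)$ and $\tr y'=\sum\theta'_\bb\tr y^\bb(s)$. Moreover $y'\to y$ as $\epsilon\downarrow0$. For small $\epsilon$, therefore, $y'$ solves (\ref{bad}) with $\theta'$, a contradiction. This proves (\ref{valid}).

Fix one $s$ for which (\ref{values}) and (\ref{valid}) hold, and drop it from the notation.

{\bf Step 3:} {\it For one of the grids, the convex constraint on the trace in (\ref{valid}) can be replaced by an affine one.}

For a string $\omega$ of at most $m$ elements of $\{0,1\}^n$, let $\cA(\omega)$ be the affine hull of the points $\tr y^\bb$ for which $\bb$ begins with $\omega$. There exist $i\in\{1,\dots,m\}$ and a string $\omega$ of length $i-1$ such that
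\[
\cA(\omega,\beta)=\cA(\omega)=:\cA\qquad\text{for every }\beta\in\{0,1\}^n .
\]
Otherwise we could extend the empty string $m$ times, lowering the dimension of the affine hull each time. This would contradict (\ref{dim}).

Let $\bar y^\beta$ be the average of the $y^\bb$ over the strings $\bb$ that begin with $(\omega,\beta)$. Then
\begin{equation}\label{bary}
\bar y^\beta\in\cQ,\qquad\tr\bar y^\beta\in\cA,\qquad\ell_{i,\alpha}(\bar y^\beta)=(1-\alpha\cdot\beta)^2 .
\end{equation}
The point $\tr\bar y^\beta$ is the average of a finite family whose affine hull is $\cA$. So some neighbourhood of it in $\cA$ is contained in $\co\{\tr y^\bb\}_\bb$.

Take $\alpha\ne0$ and choose $\beta$ with $\alpha\cdot\beta=1$. Let $y\in\cQ$ satisfy $\tr y\in\cA$. For small $\epsilon>0$, the point $(1-\epsilon)\bar y^\beta+\epsilon y$ satisfies the hypotheses of (\ref{valid}). Since $\ell_{i,\alpha}(\bar y^\beta)=0$, we obtain $\epsilon\,\ell_{i,\alpha}(y)\ge0$. Hence
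\begin{equation}\label{LP}
\min\{\ell_{i,\alpha}(y):\ y\in\cQ,\ \tr y\in\cA\}=0\qquad\text{for all }\alpha\ne0 .
\end{equation}

{\bf Step 4:} {\it We complete the proof of (A).}

Each polytope $\co\{\rho_\gamma y^\bb\}_\bb$ is defined by finitely many affine inequalities, so (\ref{LP}) is a linear program. By linear programming duality, there are affine functions $\lambda_{\alpha,\gamma}$ on $\R^{Q(l+1)}$, non-negative on the respective polytopes, such that
\[
\ell_{i,\alpha}(y)=\sum_{\gamma\in B_{R+\kappa}}\lambda_{\alpha,\gamma}(\rho_\gamma y)\qquad\text{whenever }\tr y\in\cA .
\]
Evaluating at $\bar y^\beta$ and using (\ref{bary}), we find
\[
(1-\alpha\cdot\beta)^2=\sum_{\gamma\in B_{R+\kappa}}\lambda_{\alpha,\gamma}(\rho_\gamma\bar y^\beta).
\]
As a matrix in $(\alpha,\beta)$, each summand has non-negative entries and rank at most $k_0:=Q(l+1)+1$, a number independent of $n$. There are $N_0=|B_{R+\kappa}|=O(n^{6D})$ summands. For large $n$ this contradicts Lemma \ref{matrix}, and (A) is proved.

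{\bf Step 5:} {\it We prove (B).}

Let $\Lambda=\{-r,\dots,r\}^{d-1}$. The difference of two times in one block (\ref{block}) has absolute value at most $Ma$, and its $b$-coordinates are at most $2r$ in absolute value. So all of its coordinates with respect to $(a,b)$ are $O(r)$. The integer linear map sending $(j,\sigma)\in\Z\times\Z^2$ to the coordinates of $jh_1+\sigma\cdot c$ is injective. Hence there is an integer $\kappa_1\ge1$, independent of $r$, such that
\begin{equation}\label{near}
t,t'\in X_s\ \text{ and }\ t-t'\in h_1\Z+\sigma\cdot c\quad\Longrightarrow\quad|\sigma|_\infty\le r':=\kappa_1r .
\end{equation}

Let $P:=\{-2r',\dots,2r'\}^2$. For each integer $\rho$ with $r'<\rho\le2r'$, the square $O_\rho:=\{\sigma:|\sigma|_\infty=\rho\}$ is a cycle of length $8\rho$ in the grid. Mark one edge of each cycle. Let $\Phi$ count the marked edges whose ends have equal values and the unmarked edges of these cycles whose ends have different values. Each cycle contributes at least $1$, so $\min\Phi\ge r'$.

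By (F2), choose $A\subset\T$ with disjoint translates $A-\sigma\cdot c$, $\sigma\in P$, and with $\meas A\ge h_1/(2|P|)$. By disjointness, $\int_A\ell_\Phi(s,\mu)\,ds=\langle F,\mu\rangle$ for an integrand with $0\le F\le6$. Lemma \ref{grid} gives
\begin{equation}\label{lower}
\langle F,\mu\rangle\ge\frac{h_1r'}{2(4r'+1)^2}\qquad\text{for all }\mu\in\cR .
\end{equation}

It remains to find $\nu\in\cN_\Lambda$ with $\langle F,\Pi\nu\rangle=0$. Call the disjoint sets $s-O_\rho\cdot c$, for $s\in A$, \emph{loops}. A time whose class lies on a loop has a position on the corresponding cycle $O_\rho$. Let $X$ be a subset of a block. Call a labelling $X\to\{0,1\}$ \emph{legal} if
\begin{itemize}
\item times whose classes lie on no loop have label $0$, and
\item two times on the same loop have different labels exactly when the shortest arc between their positions contains the marked edge.
\end{itemize}
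By (\ref{near}), two such positions lie on the same side or on adjacent sides of $O_\rho$. They are joined by an arc of length at most $2r'$, which is less than a quarter of the cycle. So all the positions that $X$ occupies on one loop lie in an arc shorter than half the cycle. Each loop that meets $X$ therefore admits exactly two legal labellings, and they are complementary. It follows that the uniform distribution on the legal labellings of $X$ restricts to the uniform distribution on the legal labellings of any subset of $X$.

For $s\in\T_a$, let $\nu_s$ be this distribution for the block $X_s$. It is measurable in $s$, being determined by whether finitely many times have classes in finitely many translates of $A$. The restriction property gives (ii), so $\nu\in\cN_\Lambda$. Legal labellings give equal labels to $t$ and $t-h_1$ and incur no cost on any edge of a loop. Hence $\ell_\Phi(s,\Pi\nu)=0$ for a.e.\ $s\in A$, that is, $\langle F,\Pi\nu\rangle=0$. Using the integrand $F/6$ and (\ref{lower}), we obtain $\gap(r)\ge h_1/(300\kappa_1r)$. \qed

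\section{Proof of Theorem \ref{pmp}}

{\bf Step 1:} {\it We prove (A).}

By (H3) and Picard iteration, each pair $(x_0,\mu)$ determines a unique solution of $\dot x=f_\mu(t,\{x(t-h_k)\})$ with $x(S)=x_0$. Let $(x_0^j,\mu^j)\to(x_0,\mu)$, with solutions $x^j(.)$ and $x(.)$. The functions
\[
t\mapsto\int_S^t(f_{\mu^j}-f_\mu)(t',\{x(t'-h_k)\})\,dt'
\]
are equicontinuous and tend to zero pointwise, hence uniformly. Gronwall's inequality, applied to $\sup_{[S,t]}|x^j-x|$, shows that $x^j\to x$ uniformly. So the solution depends continuously on $(x_0,\mu)$. Both assertions follow, since by Thm.~\ref{pos} the compact set $\Pi(\cN_\Lambda)$ is the closure of the $\mu^u$.

For the next two steps, let $H$ be arbitrary as in (C) and define $\cH$ and $\cH^\psi$ as in (c). By (\ref{stack}) and Thm.~\ref{pos},
\begin{equation}\label{Hstar}
H^*:=\sup_u\,\langle H,\mu^u\rangle=\max_{\nu\in\cN_\Lambda}\langle\cH,\nu\rangle .
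\end{equation}
Define the convex, continuous functional
\[
\mathcal D(\psi):=\int_{\T_a}\max_{w\in W(s)}\cH^\psi(s,w)\,ds,\qquad\psi\in L^1(\T_a;C(V^\ell)).
\]

{\bf Step 2:} {\it The functional $\mathcal D$ attains its infimum, which equals $H^*$.}

Let $\nu$ range over the compact convex set of Young measures satisfying (i). By measurable selection, $\max_\nu\langle\cH^\psi,\nu\rangle=\mathcal D(\psi)$. The quantity $\langle\cH^\psi-\cH,\nu\rangle$ is linear in $\psi$, and it vanishes for all $\psi$ exactly when $\nu$ satisfies (ii). So $\inf_\psi\langle\cH^\psi,\nu\rangle$ equals $\langle\cH,\nu\rangle$ if $\nu\in\cN_\Lambda$, and $-\infty$ otherwise. The expression $\langle\cH^\psi,\nu\rangle$ is affine and continuous in each variable. The minimax theorem \cite{Si} therefore gives $\inf\mathcal D=H^*$.

To obtain a minimizer, we regularize a minimizing sequence with the Bellman operator
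\[
(\mathcal B\psi)(s,y):=\max_{v\in V(s-\sigma^+b)}\big[\cH(s,(y,v))+\psi(s-b,(y,v)^+)\big],\qquad y\in V^\ell ,
\]
which maps $L^1(\T_a;C(V^\ell))$ into itself. Put $G(s):=\max_{W(s)}\cH^\psi(s,.)$ and take $w\in W(s)$. For every $v\in V(s-b-\sigma^+b)$ we have $(w^+,v)\in W(s-b)$. Hence
\[
(\mathcal B\psi)(s-b,w^+)\le\psi(s-b,w^+)+G(s-b).
\]
Also $(\mathcal B\psi)(s,w^-)\ge\cH(s,w)+\psi(s-b,w^+)$. Together these give $\cH^{\mathcal B\psi}(s,w)\le G(s-b)$, and so
\[
\mathcal D(\mathcal B\psi)\le\mathcal D(\psi).
\]
After $\ell$ iterations,
\[
(\mathcal B^\ell\psi)(s,y)=\max_{v_1,\dots,v_\ell}\Big[\sum_{i=0}^{\ell-1}\cH\big(s-ib,(y_{i+1},\dots,y_\ell,v_1,\dots,v_{i+1})\big)+\psi\big(s-\ell b,(v_1,\dots,v_\ell)\big)\Big].
\]
Neither the constraints on the $v_i$ nor the last term involve $y$. So $(\mathcal B^\ell\psi)(s,.)$ has a modulus of continuity that does not depend on $\psi$, namely the sum of the moduli of $\cH(s-ib,.)$ for $0\le i<\ell$. Its oscillation is at most
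\[
\chi(s):=2\sum_{i=0}^{\ell-1}\|\cH(s-ib,.)\|_\infty ,
\]
and $\chi(.)$ is integrable.

Subtracting from $\psi$ an integrable function of $s$ alone does not change $\mathcal D(\psi)$, by rotation invariance of Lebesgue measure. We can thus choose a minimizing sequence $\psi_j$ with this common modulus of continuity and with $|\psi_j(s,y)|\le\chi(s)$.

Let $y^1,y^2,\dots$ be dense in $V^\ell$. The functions
\[
s\mapsto\big(2^{-i}\psi_j(s,y^i)/(1+\chi(s))\big)_{i\ge1}
\]
form a bounded sequence in the Hilbert space $L^2(\T_a\times\mathbb N)$. By weak compactness and Mazur's theorem, a sequence of convex combinations of the tails of $(\psi_j)$ converges at every $y^i$, for a.e.\ $s$. By the common modulus, the convergence is uniform in $y$ for a.e.\ $s$. By dominated convergence, it holds in $L^1(\T_a;C(V^\ell))$. Since $\mathcal D$ is convex and continuous, the limit is a minimizer.

{\bf Step 3:} {\it We prove (C).}

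For $\bar\nu\in\cN_\Lambda$ and any $\psi$,
\[
\mathcal D(\psi)-\langle H,\Pi\bar\nu\rangle=\int_{\T_a}\int\Big(\max_{W(s)}\cH^\psi(s,.)-\cH^\psi(s,w)\Big)\,\bar\nu_s(dw)\,ds .
\]
The integrand is non-negative, so (c) holds exactly when $\mathcal D(\psi)=\langle H,\Pi\bar\nu\rangle$. We always have $\langle H,\Pi\bar\nu\rangle\le H^*\le\mathcal D(\psi)$, and by Step 2 the second inequality is an equality for some $\psi$. So (c) holds for some $\psi$ exactly when $\langle H,\Pi\bar\nu\rangle=H^*$. By (\ref{Hstar}), this is (\ref{IW}).

{\bf Step 4:} {\it We prove (B).}

By (C), it suffices to find multipliers satisfying (a), (b), (d) and (\ref{IW}). For an $L^\infty$ local minimizer of $(P)$ under (H1)--(H3), their existence is the content of \cite[Thm.~2.1]{BV}. In the notation of that paper, $\zeta_k(t)=-\dot p_k(t-h_k)$.

Now let $(\bar x(.),\bar\nu)$ be an $L^\infty$ local minimizer for $(R)$, and let $\mu^1,\mu^2,\dots$ be dense in $\cR$. For each $j$, consider the problem with no control, with state $(x,\theta)\in\R^n\times\R^j$ and with dynamics
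\[
\dot x=f_{\bar\mu}+\sum_{i=1}^j\theta_i\,(f_{\mu^i}-f_{\bar\mu}),\qquad\dot\theta=0,
\]
truncated for large $|\theta|$ so that (H3) holds. Keep the cost and the endpoint constraint on $x$, and require $\theta(S)\ge0$ and $\sum_i\theta_i(S)\le1$. Since $\cR=\Pi(\cN_\Lambda)$ is convex, $(\bar x(.),0)$ is an $L^\infty$ local minimizer, and \cite[Thm.~2.1]{BV} applies. Write $(p^j,q^j)$ for the costate and $\lambda^j$ for the cost multiplier.

At $\theta=0$ the sum in the dynamics is strictly differentiable in $(\{x_k\},\theta)$, with zero derivative in $\{x_k\}$. So $(\lambda^j,p^j)$ satisfies (b), with some functions $\zeta_k^j$, and (d). Moreover
\[
-\dot q^j_i=p^j\cdot(f_{\mu^i}-f_{\bar\mu}),\qquad q^j(T)=0,\qquad q^j(S)\le0 .
\]
Consequently
\begin{equation}\label{finiteW}
\int_S^Tp^j(t)\cdot(f_{\mu^i}-f_{\bar\mu})(t,\{\bar x(t-h_k)\})\,dt\le0\qquad(i\le j).
\end{equation}
If $p^j=0$ then $q^j=0$. We may therefore normalize so that $\lambda^j+\|p^j\|_{L^\infty}=1$.

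Then $|\zeta^j_k(t)|\le k_f(t)$. Along a subsequence, $\lambda^j$ converges, $p^j$ converges uniformly and the $\zeta_k^j$ converge weakly in $L^1$. The limits satisfy (a), (d) and the equation in (b). They satisfy the inclusion in (b) by Mazur's theorem, because its right side is compact, convex and upper semicontinuous in $p(t)$. Finally, (\ref{finiteW}) gives $\langle H,\mu^i\rangle\le\langle H,\bar\mu\rangle$ for every $i$, and (\ref{IW}) follows by density. \qed

\section{Appendix}

We prove the two finite-dimensional lemmas of Section \ref{sec5}. The first is a variant of the planar embedding in \cite{AFHMS}, with a different construction.

\begin{proof}[Proof of Lemma \ref{gadget}]
An energy on a graph is a function of $\{0,1\}$-labels on its vertices that is a sum of terms, each depending on the two ends of one edge. We first construct energies on a planar graph $G_n$.

Start with the grid on $\{0,\dots,n\}^2$, with labels $y_{ij}$. Consider a unit square, with corner labels $y_1,y_2,y_3,y_4$ in cyclic order. Add a centre, labelled $z$, and join it to the four corners. Inside each of the triangles $y_1y_2z$ and $y_3y_4z$ add a vertex joined to its three corners, labelled $z'$ and $z''$ respectively. Doing this in every square gives a planar graph $G_n$ with $O(n^2)$ vertices and edges. The function
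\[
\Theta:=\sum_{\text{squares}}\Big[(y_1+y_2+z-2z')^2+(y_3+y_4+z-2z'')^2\Big]+\sum_{i=0}^ny_{ii}
\]
is an energy on $G_n$ with non-negative integer values.

The bracket can be made zero if and only if $y_1+y_2+y_3+y_4$ is even, and then by a unique choice of $z,z',z''$. This parity condition holds in all squares if and only if $y_{ij}\equiv y_{i0}+y_{0j}+y_{00}\pmod 2$ for all $i,j$. Adding the conditions $y_{ii}=0$, we see that the zeros of $\Theta$ correspond one-to-one to the vectors $\beta\in\{0,1\}^n$, through
\[
y_{ij}\equiv\beta_i+\beta_j\pmod2,\qquad\beta_0:=0 .
\]
At such a zero, $\beta_i=y_{i0}$ and $2\beta_i\beta_j=y_{i0}+y_{j0}-y_{ij}$. So the affine function
\[
1-2\sum_{i=1}^n\alpha_iy_{i0}+\frac12\sum_{i,j=1}^n\alpha_i\alpha_j(y_{i0}+y_{j0}-y_{ij})
\]
takes the value $(1-\alpha\cdot\beta)^2$ there. Adding a large multiple of $\Theta$ gives a non-negative energy on $G_n$ with the same values at the zeros of $\Theta$.

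A planar graph with $v$ vertices and $e$ edges is a minor of a square grid of side $O(v+e)$ \cite[Section 1]{RST}. For a suitable $C_0$, the grid $P$ thus contains disjoint connected sets, one for each vertex of $G_n$, such that the sets of adjacent vertices are joined by a grid edge. Transfer each term of the energy to such a grid edge. Then add a large multiple of the number of grid edges that lie within one of these sets and have differently labelled ends. The result is an energy $\Phi_\alpha\ge0$ on $P$. Let $\xi^\beta$ be constant on each of the sets, with the labels of the zero of $\Theta$ corresponding to $\beta$, and $0$ elsewhere. Then $\Phi_\alpha(\xi^\beta)=(1-\alpha\cdot\beta)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{matrix}]
We use the following bound of Kaibel and Weltge \cite[proof of Thm.~1]{KW}. If $A,B\subset\{0,1\}^n$ and $\alpha\cdot\beta\ne1$ on $A\times B$, then $A\times B$ contains at most $2^n$ pairs with $\alpha\cdot\beta=0$.

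Let $E$ be one of the $N_0$ summands. Its entries lie in $[0,n^2]$ and vanish where $\alpha\cdot\beta=1$. Its rows lie in the ball of radius $n^2$ of a space of dimension at most $k_0$, equipped with the sup norm. By the usual volume estimate, they are covered by at most $(1+6n^2N_0)^{k_0}$ balls of radius $1/(3N_0)$.

For one such ball, let $A$ be the set of indices of the rows in it. Let $B$ be the set of $\beta$ such that $E(\alpha,\beta)\ge1/N_0$ for some $\alpha\in A$. Then $E\ge1/(3N_0)$ on $A\times B$, so $\alpha\cdot\beta\ne1$ there.

There are $3^n-2^n$ pairs with $\alpha\ne0$ and $\alpha\cdot\beta=0$. At each of them some summand is at least $1/N_0$, so each lies in one of the sets $A\times B$ just constructed. Therefore
\[
3^n-2^n\le N_0(1+6n^2N_0)^{k_0}\,2^n. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AFHMS} P.~Aboulker, S.~Fiorini, T.~Huynh, M.~Macchia and J.~Seif, Extension complexity of the correlation polytope, \emph{Oper. Res. Lett.} 47 (2019), 47--51; arXiv:1806.00541.

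\bibitem{BV} A.~Boccia and R.~B. Vinter, The maximum principle for optimal control problems with time delays, \emph{SIAM J. Control Optim.} 55 (2017), 2905--2935. Theorem numbers refer to the preliminary version, arXiv:1612.08393.

\bibitem{Co} J.-P. Conze, Entropie d'un groupe ab\'elien de transformations, \emph{Z. Wahrsch. Verw. Gebiete} 25 (1972), 11--30.

\bibitem{FMPTW} S.~Fiorini, S.~Massar, S.~Pokutta, H.~R. Tiwary and R.~de Wolf, Linear vs.\ semidefinite extended formulations: exponential separation and strong lower bounds, \emph{Proc. STOC} (2012), 95--106.

\bibitem{Je} O.~Jenkinson, Ergodic optimization in dynamical systems, \emph{Ergodic Theory Dynam. Systems} 39 (2019), 2593--2618.

\bibitem{KW} V.~Kaibel and S.~Weltge, A short proof that the extension complexity of the correlation polytope grows exponentially, \emph{Discrete Comput. Geom.} 53 (2015), 397--401; arXiv:1307.3543.

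\bibitem{KaW} Y.~Katznelson and B.~Weiss, Commuting measure-preserving transformations, \emph{Israel J. Math.} 12 (1972), 161--173.

\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas, Quickly excluding a planar graph, \emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.

\bibitem{RV} J.~F. Rosenblueth and R.~B. Vinter, Relaxation procedures for time delay systems, \emph{J. Math. Anal. Appl.} 162 (1991), 542--563.

\bibitem{RWZ} J.~F. Rosenblueth, J.~Warga and Q.~J. Zhu, On the characterization of properly relaxed delayed controls, \emph{J. Math. Anal. Appl.} 209 (1997), 274--290.

\bibitem{Si} M.~Sion, On general minimax theorems, \emph{Pacific J. Math.} 8 (1958), 171--176.

\bibitem{St} E.~Stepanov, Relaxation of optimal control problems with shifted controls, \emph{J. Nonlinear Convex Anal.} 3 (2002), 207--230.

\bibitem{Vi} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, Berlin, 2009.

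\bibitem{WN} Z.~Wang and M.~Navascu\'es, Two-dimensional translation-invariant probability distributions: approximations, characterizations and no-go theorems, \emph{Proc. R. Soc. A} 474 (2018); arXiv:1703.05640.

\bibitem{Wa} J.~Warga, \emph{Optimal Control of Differential and Functional Equations}, Academic Press, New York, 1972.

\bibitem{WZ} J.~Warga and Q.~J. Zhu, A proper relaxation of shifted and delayed controls, \emph{J. Math. Anal. Appl.} 169 (1992), 546--561.

\bibitem{Ya} M.~Yannakakis, Expressing combinatorial optimization problems by linear programs, \emph{J. Comput. System Sci.} 43 (1991), 441--466.

\end{thebibliography}

\end{document}
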